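\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Singular diffusion with rough coefficients]{Singular diffusion with
coefficients that are rough in time: the threshold for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

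\begin{document}

\begin{abstract}
We prove that the Neumann problem for $\pt u=\dv(k(t,x)\nabla G(u))+f$ is
well-posed, and generates an $L^1$ contraction, when the symmetric, uniformly
elliptic matrix $k$ is only measurable in $x$ and has finite $p$-variation in
$t$ for some $p<2$. This includes H\"older continuity in time of any order
above $1/2$. The function $G$ is continuous and nondecreasing, $f$ lies in the
dual of the energy space, and no entropy condition is needed. The exponent is
sharp: for every $\alpha<1/2$ and $d\ge2$, uniqueness fails for some scalar
$k\in C^\alpha$ and some $f$. If $k$ is merely measurable, it can fail even when
$f=0$, $d=1$, and $G$ is bi-Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singular diffusion equation
\begin{equation*}
  \pt u=\dv\big(k(t,x)\nabla G(u)\big)+f,\qquad u|_{t=0}=u_0,
\end{equation*}
on a bounded Lipschitz domain $B\subset\R^d$, with the Neumann condition
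$k\nabla G(u)\cdot\nu=0$. The function $G$ is nondecreasing and may be constant
on intervals, as in the Stefan problem. Coclite, Holden, and Risebro \cite{CHR}
considered $f=0$, Lipschitz $G$, and a diagonal matrix $k=k(x)$ of class $C^2$.
They showed that the $L^1$ distance between two entropy solutions grows at most
like $e^{Ct}$, and they obtained existence when $k_i=k_i(x_i)$.

Our aim is to find out how much regularity of $k$ such a theory really needs.
The answer is none in space, and half a derivative in time. We assume throughout
that $k$ is symmetric, bounded, measurable, and uniformly elliptic, and that
$f\in L^2(0,T;H^1(B)')$. The main result, see Theorems \ref{thm:main} and
\ref{thm:exist}, is the following.

\textit{Let $G$ be continuous and nondecreasing, and let
$t\mapsto k(t)\in L^\infty(B)$ have finite $p$-variation for some $p<2$. Then any
two weak solutions with the same source satisfy
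\begin{equation}\label{eq:intro}
  \norm{u(t)-v(t)}_{L^1(B)}\le\norm{u_0-v_0}_{L^1(B)},\qquad 0\le t\le T.
\end{equation}
A weak solution exists if $G$ grows linearly and $u_0\in L^2(B)$, and for
arbitrary $G$ if $f=0$ and $u_0$ is bounded.}

The hypothesis on $k$ holds if $k$ is H\"older continuous in time of order
$\alpha>1/2$, uniformly in $x$. It also allows jumps in time.

The proof does not double any variables. The differences $z=u-v$ and
$w=G(u)-G(v)$ satisfy $\pt z=\dv(k\nabla w)$ and $zw\ge0$. If $k$ does not depend
on time, the squared $H^{-1}$ norm of $z$ associated with $k$ decreases at the
rate $2\int_B zw\,dx$. Otherwise there is an additional term containing $\pt k$.
The new ingredient is that the dissipation controls the displacement,
\begin{equation}\label{eq:introdisp}
  \norm{z(t)-z(s)}_{H^{-1}}^2\le C\int_s^t\!\!\int_B zw\,dxdr,
\end{equation}
with a constant that is independent of $G$. This comes from testing Kato's
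inequality for $z^+$ with the time integral of $w^+$. By \eqref{eq:introdisp},
$z$ has finite $2$-variation, so the term containing $\pt k$ is a Young integral
and can be absorbed. Kato's inequality is not known in advance for weak
solutions. We therefore carry out the argument for an implicit time
discretization, where \eqref{eq:introdisp} takes the form \eqref{eq:disp}, and
then sample the weak solutions on a suitably shifted grid.

Our second result, see Theorems \ref{thm:holder} and \ref{thm:oned}, shows that
the restriction on $k$ is not an artifact of the method.

\textit{Let $d\ge2$ and $\alpha<1/2$. There are a Lipschitz function $G$, a
scalar $k\in C^\alpha([0,T]\times\overline B)$, and data $u_0$, $f$ for which the
problem has two bounded weak solutions. With $k$ merely measurable, there can be
two entropy solutions even when $d=1$, $f=0$, and $G$ is bi-Lipschitz.}

Thus well-posedness holds for $p<2$ and fails for $p>2$. We do not decide the
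endpoint $p=2$, nor whether the threshold improves when $f=0$ or $d=1$.

Much is known when $k$ does not depend on time, and we claim no novelty in that
case. Well-posedness and \eqref{eq:intro} then follow from the $H^{-1}$ and $L^1$
theories of Br\'ezis, Strauss, and Crandall \cite{Brezis,BS,BC}. Far more general
fluxes can be handled by doubling of variables \cite{Otto,Carrillo,BP}; see
\cite{NPV} for recent work in this direction, and \cite{Chang} for power
nonlinearities and arbitrary symmetric Dirichlet forms. For time dependent
coefficients, existence is classical, see Alt and Luckhaus \cite{AL}. The
uniqueness results for degenerate $G$ that we know of require a derivative of the
coefficients in time \cite{Damlamian,BR} or in space \cite{CK}, or else the
additional information $\pt u\in L^1$ \cite{AL}. To our knowledge, uniqueness
under a fractional condition in time is new, and so are the counterexamples.

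The exponent $1/2$ also appears in Lions' problem on maximal regularity for
linear equations, see Ouhabaz and Spina \cite{OS} and Fackler \cite{Fackler}. The
closest result there is due to Achache and Ouhabaz \cite{AO}. It applies to
$\pt z=\dv(k\nabla(az))$, but it needs a multiplier $a$ that is bounded away from
zero and Lipschitz in time (continuous in time for the dual equation). Our
multiplier $a=w/z$ is only measurable, and it may vanish or be unbounded. Moreover,
in our examples it is uniqueness itself, and not a regularity property, that fails.

Several tools are borrowed. Lemma \ref{lem:young} is due to Young \cite{Young},
and \eqref{eq:kato} is a form of Kato's inequality \cite{Kato}. The estimate
\eqref{eq:introdisp} resembles Sakai's inequality for products of orthogonal
projections \cite{Sakai}. The geometry of the first example is inspired by
Whitney's function that is not constant on a connected set of critical points
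\cite{Whitney}. The second example uses two-scale expansions \cite{BLP} on a
sequence of scales, an idea familiar from Nadirashvili's work \cite{Nad}. For
elliptic equations with a coefficient that is rough in the unknown,
non-uniqueness was observed in \cite{AC}.

\section{Time and space dependent singular diffusion}\label{sec:unique}

Write $\Omega_T=(0,T)\times B$ and $V=H^1(B)$, and let $\norm{\,\cdot\,}_q$ be the
norm of $L^q(B)$. For $\Phi\in L^2(B;\R^d)$ we let $\dv\Phi\in V'$ denote the
functional $\test\mapsto-\int_B\Phi\cdot\nabla\test\,dx$. With this convention the
Neumann condition is part of the equation, and the problem reads
\begin{equation}\label{eq:problem}
  \pt u=\dv\big(k\nabla G(u)\big)+f\ \text{ in $V'$ for a.e.\ $t\in(0,T)$},
  \qquad u(0)=u_0.
\end{equation}
If $i\mapsto x_i$ maps an ordered set $I$ into a normed space, its $p$-variation is
\begin{equation*}
  [x]_{p;I}=\sup\Big\{\Big(\sum_{s}\norm{x_{i_s}-x_{i_{s-1}}}^p\Big)^{1/p}
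  \Bigm| i_0<i_1<\dots<i_l\ \text{in $I$}\Big\}.
\end{equation*}
We omit $I$ when it is the whole index set. The quantity $[x]_{p;I}^p$ is
superadditive over adjacent intervals. We shall use the following assumptions:
\begin{enumerate}
\item[(H.1)] $B\subset\R^d$ is bounded, open, and connected, with Lipschitz
  boundary;
\item[(H.2)] $k$ is a measurable field of symmetric matrices with
  $0<\lambda I\le k(t,x)\le\Lambda I$;
\item[(H.3)] $G\colon\R\to\R$ is continuous and nondecreasing;
\item[(H.4)] $u_0\in L^2(B)$ and $f\in L^2(0,T;V')$;
\item[(H.5)] for some $p\in[1,2)$, the map
  $[0,T]\ni t\mapsto k(t)\in L^\infty(B;\R^{d\times d})$ has finite
  $p$-variation $K=[k]_p$.
\end{enumerate}
Matrices carry the operator norm. A disconnected $B$ can be treated one component
at a time.

\begin{definition}\label{def:weak}
  A weak solution with data $(u_0,f)$ is a function
  $u\in L^\infty(0,T;L^2(B))\cap H^1(0,T;V')$ such that $G(u)\in L^2(0,T;V)$ and
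  \eqref{eq:problem} holds.
\end{definition}

Such a function is continuous in $V'$ and weakly continuous in $L^2(B)$, so
$u(t)\in L^2(B)$ is defined for every $t$. Let $V_0'$ consist of the $y\in V'$ with
$\langle y,1\rangle=0$, and put
\begin{equation*}
  \norm{y}_*=\sup\{\langle y,\test\rangle\mid\test\in V,\
  \norm{\nabla\test}_2\le1\}.
\end{equation*}
By Poincar\'e's inequality this is equivalent to the norm of $V'$ on $V_0'$.
Clearly $\norm{\dv\Phi}_*\le\norm{\Phi}_2$.

\begin{theorem}[{\bf Uniqueness and Stability}]\label{thm:main}
  Assume \textup{(H.1)--(H.5)}. Let $u$ and $v$ be weak solutions with data
  $(u_0,f)$ and $(v_0,g)$, and let $t\in[0,T]$.

  \textup{(i)} If $f-g\in L^2(\Omega_T)$, then
  \begin{equation}\label{eq:L1}
    \int_B(u(t)-v(t))^+\,dx\le\int_B(u_0-v_0)^+\,dx+\int_0^t\!\!\int_B(f-g)^+\,dxdr.
  \end{equation}

  \textup{(ii)} If $u_0-v_0\in V_0'$ and $f-g\in L^2(0,T;V_0')$, then
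  \begin{equation}\label{eq:Hm1}
    \norm{u(t)-v(t)}_*\le C_0^{1+K^p}
    \Big(\norm{u_0-v_0}_*+\int_0^t\norm{f-g}_*\,dr\Big),
  \end{equation}
  where $C_0\ge1$ depends only on $\lambda$, $\Lambda$, and $p$.
\end{theorem}

The proof rests on three lemmas. The first is Young's estimate \cite{Young}.

\begin{lemma}\label{lem:young}
  Let $E$ and $F$ be normed spaces. For $l\le j\le m$, let $x_j\in E$ and let
  $y_j\colon E\to F$ be bounded and linear. If $1\le p<2$, then
  \begin{equation*}
    \Big\|\sum_{j=l+1}^m(y_{j-1}-y_l)(x_j-x_{j-1})\Big\|\le c_p\,[x]_p\,[y]_2,
    \qquad c_p=\sum_{N\ge1}N^{-1/p-1/2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  To a partition $l=i_0<\dots<i_{N+1}=m$ associate the sum
  $\sum_s y_{i_{s-1}}(x_{i_s}-x_{i_{s-1}})$. Deleting an interior point $i_s$
  changes it by $(y_{i_s}-y_{i_{s-1}})(x_{i_{s+1}}-x_{i_s})$. By the inequality of
  arithmetic and geometric means, at least one of these $N$ changes has norm at
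  most $N^{-1/p-1/2}[x]_p[y]_2$. Start from the finest partition and delete the
  interior points one at a time.
\end{proof}

Next we examine one implicit step of a linear equation. Let $k=k(x)$ satisfy
(H.2), and let $a=a(x)$ be measurable and bounded between two positive constants.
For $y\in V'$, the Lax--Milgram theorem gives unique $z\in L^2(B)$ and $w\in V$
with
\begin{equation}\label{eq:step}
  z-\dv(k\nabla w)=y,\qquad w=az.
\end{equation}
We write $z=Ry$. The operator $R$ is linear and bounded on $V'$, and it maps $V_0'$
into itself.

For $y\in V_0'$, let $Ay\in V$ be the solution with mean zero of
$-\dv(k\nabla Ay)=y$. Define the symmetric form $q(y,y')=\langle y,Ay'\rangle$. For
any bilinear form we abbreviate $q(y)=q(y,y)$. Then
\begin{equation}\label{eq:qequiv}
  \Lambda^{-1}\norm{y}_*^2\le q(y)\le\lambda^{-1}\norm{y}_*^2 .
\end{equation}
If $\tilde A$ and $\tilde q$ belong to another matrix $\tilde k$, then
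\begin{equation}\label{eq:qdiff}
  \abs{(q-\tilde q)(y,y')}
  =\Big|\int_B(\tilde k-k)\nabla Ay\cdot\nabla\tilde Ay'\,dx\Big|
  \le\lambda^{-2}\|k-\tilde k\|_\infty\norm{y}_*\norm{y'}_* .
\end{equation}

\begin{lemma}\label{lem:step}
  Let $z$ and $w$ solve \eqref{eq:step}. If $y\in L^2(B)$ and $0\le\test\in V$, then
  \begin{equation}\label{eq:kato}
    \int_B(z^+-y^+)\test\,dx+\int_Bk\nabla w^+\cdot\nabla\test\,dx\le0 .
  \end{equation}
  If $y\in V_0'$, then
  \begin{equation}\label{eq:energy}
    q(z)+2\int_Bzw\,dx+\int_Bk\nabla w\cdot\nabla w\,dx=q(y).
  \end{equation}
\end{lemma}

\begin{proof}
  By truncation we may assume that $\test$ is bounded. Test \eqref{eq:step} with
  $\test\min(w^+/\eps,1)$, discard the nonnegative term containing
  $k\nabla w\cdot\nabla w$, and let $\eps\to0$. Since $z\mathbf 1_{\{w>0\}}=z^+$ and
  $y\mathbf 1_{\{w>0\}}\le y^+$, we get \eqref{eq:kato}. For \eqref{eq:energy}, note
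  that $Ay=Az+w$ up to a constant, and expand
  $q(y)=\int_Bk\nabla Ay\cdot\nabla Ay\,dx$.
\end{proof}

The next lemma is the core of the paper. Its constant depends neither on the
number of steps nor on the functions $a_j$.

\begin{lemma}\label{lem:key}
  For $j=1,\dots,n$, let $R_j$ be the operator \eqref{eq:step} associated with
  $k_j$ and $a_j$. If $1\le p<2$ and the sequence $(k_j)$ has $p$-variation at most
  $K$ in $L^\infty$, then
  \begin{equation*}
    \norm{R_n\cdots R_1y}_*\le C_0^{1+K^p}\norm{y}_*,\qquad y\in V_0',
  \end{equation*}
  with $C_0=C_0(\lambda,\Lambda,p)\ge1$.
\end{lemma}

\begin{proof}
  By density we may take $y\in L^2(B)\cap V_0'$. Suppose first that
  \begin{equation*}
    [k]_p\le\delta:=\frac{\lambda^3}{96\,c_p\Lambda^2}.
  \end{equation*}
  Put $k_0=k_1$, $z_0=y$, $z_j=R_jz_{j-1}$, and $w_j=a_jz_j$. Let $q_j$ be the form
  associated with $k_j$, and define
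  \begin{equation*}
    \fa_j(\test,\psi)=\int_Bk_j\nabla\test\cdot\nabla\psi\,dx,\qquad
    D_{l,m}=\sum_{j=l+1}^m\Big(2\int_Bz_jw_j\,dx+\fa_j(w_j)\Big).
  \end{equation*}
  The dissipation $D_{l,m}$ is nonnegative and additive.

  \emph{Step 1.} Let $X_j=\sum_{i=1}^j\nabla w_i^+\in L^2(B;\R^d)$. Fix $l<m$, and
  set $W_j=\sum_{i=l+1}^jw_i^+$. Then $W_l=0$, $W_j\ge0$, and
  $\nabla W_j=X_j-X_l$. Apply \eqref{eq:kato} at step $j$ with $\test=W_{j-1}$, and
  sum over $l<j\le m$. Since
  \begin{equation*}
    \sum_{j=l+1}^m(z_j^+-z_{j-1}^+)W_{j-1}=z_m^+W_m-\sum_{j=l+1}^mz_j^+w_j^+
    \ge-\sum_{j=l+1}^mz_jw_j,
  \end{equation*}
  we obtain $\sum_j\fa_j(w_j^+,W_{j-1})\le\sum_j\int_Bz_jw_j\,dx$. Consequently
  \begin{equation*}
    \sum_{j=l+1}^m\big(\fa_j(W_j)-\fa_j(W_{j-1})\big)
    =\sum_{j=l+1}^m\big(2\fa_j(w_j^+,W_{j-1})+\fa_j(w_j^+)\big)\le D_{l,m}.
  \end{equation*}
  Summation by parts gives
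  \begin{equation*}
    \fa_m(W_m)\le D_{l,m}
    +\sum_{j=l+1}^m\int_B(k_j-k_{j-1})\nabla W_{j-1}\cdot\nabla W_{j-1}\,dx .
  \end{equation*}
  We use Lemma \ref{lem:young} with $x_j=k_j$ and the functionals
  $y_j(h)=\int_Bh\nabla W_j\cdot\nabla W_j\,dx$, defined on bounded symmetric matrix
  fields $h$. Here $y_l=0$ and
  $\norm{y_j-y_i}\le2[X]_{2;[l,m]}\norm{X_j-X_i}_2$. Therefore
  \begin{equation*}
    \lambda\norm{X_m-X_l}_2^2\le D_{l,m}+2c_p\delta\,[X]_{2;[l,m]}^2 .
  \end{equation*}
  The right-hand side is superadditive. Applying the inequality on each interval of
  a partition of $[l,m]$, we may thus replace the left-hand side by
  $\lambda[X]_{2;[l,m]}^2$. Since $4c_p\delta\le\lambda$, it follows that
  $[X]_{2;[l,m]}^2\le2D_{l,m}/\lambda$.

  Replacing $y$ by $-y$ gives the same bound for the negative parts. Hence
  $Y_j=\sum_{i=1}^j\nabla w_i$ satisfies $[Y]_{2;[l,m]}^2\le8D_{l,m}/\lambda$.

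  \emph{Step 2.} By \eqref{eq:step} and summation by parts,
  \begin{equation*}
    z_m-z_l=\dv\Big(k_m(Y_m-Y_l)-\sum_{j=l+1}^m(k_j-k_{j-1})(Y_{j-1}-Y_l)\Big).
  \end{equation*}
  Lemma \ref{lem:young}, now with $y_j(h)=hY_j\in L^2(B;\R^d)$, shows that
  $\norm{z_m-z_l}_*\le(\Lambda+c_p\delta)[Y]_{2;[l,m]}\le2\Lambda[Y]_{2;[l,m]}$.
  Thus
  \begin{equation}\label{eq:disp}
    \norm{z_m-z_l}_*^2\le C_1D_{l,m},\qquad C_1=32\Lambda^2/\lambda .
  \end{equation}
  In particular, $[z]_2^2\le C_1D_{0,n}$, the variation being taken in $V_0'$.

  \emph{Step 3.} By \eqref{eq:energy}, $q_j(z_j)+D_{j-1,j}=q_j(z_{j-1})$. Summing
  over $j$ yields
  \begin{equation*}
    q_n(z_n)+D_{0,n}=q_n(z_0)+S,\qquad
    S=\sum_{j=1}^n\big((q_j-q_{j-1})(z_{j-1})-(q_j-q_{j-1})(z_0)\big).
  \end{equation*}
  We apply Lemma \ref{lem:young} a third time. Let $E$ be the space of bounded
  symmetric bilinear forms on $V_0'$, let $x_j=q_j$, and let $y_j(q)=q(z_j)$. By
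  \eqref{eq:qdiff} we have $[x]_p\le\delta/\lambda^2$, while
  \begin{equation*}
    [y]_2\le2[z]_2\max_j\norm{z_j}_*\le2[z]_2\big(\norm{z_0}_*+[z]_2\big)
    \le\norm{z_0}_*^2+3C_1D_{0,n}.
  \end{equation*}
  Our choice of $\delta$ gives $3c_p\delta C_1=\lambda^2$ and $c_p\delta\le\lambda$.
  Hence $\abs{S}\le\lambda^{-1}\norm{z_0}_*^2+D_{0,n}$. The dissipation cancels, and
  \eqref{eq:qequiv} implies
  \begin{equation}\label{eq:block}
    \norm{z_n}_*\le(2\Lambda/\lambda)^{1/2}\norm{y}_* .
  \end{equation}

  \emph{Step 4.} For general $K$, divide $\{1,\dots,n\}$ from left to right into
  maximal blocks on which the $p$-variation of $(k_j)$ is at most $\delta$. Every
  block except the last has $p$-variation larger than $\delta$ once the next index
  is added to it. By superadditivity there are at most $1+(K/\delta)^p$ blocks, and
  \eqref{eq:block} applies to each of them.
\end{proof}

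\begin{proof}[Proof of Theorem \ref{thm:main}]
  Set $z=u-v$, $w=G(u)-G(v)$, $\Phi=k\nabla w$, and $h=f-g$. Fix $t>0$ and
  $\eps>0$. For $0<s<\tau<t$, let $t_0=0$ and $t_j=s+(j-1)\tau$ for $1\le j\le n$,
  where $n$ is the largest index with $t_n\le t$. For almost every $s$ we have
  $w(t_j)=G(u(t_j))-G(v(t_j))\in V$ for all $j\ge1$. Define
  \begin{gather*}
    z_j=z(t_j),\qquad w_j=(t_j-t_{j-1})w(t_j),\qquad k_j=k(t_j),\\
    h_j=\int_{t_{j-1}}^{t_j}h\,dr,\qquad
    e_j=\dv\int_{t_{j-1}}^{t_j}\big(\Phi(r)-\Phi(t_j)\big)\,dr .
  \end{gather*}
  Integrating the equation for $z$, we find
  \begin{equation}\label{eq:sample}
    z_j-\dv(k_j\nabla w_j)=z_{j-1}+h_j+e_j=:y_j .
  \end{equation}
  As $s$ runs through $(0,\tau)$, the points $t_j$ cover almost every point of
  $(0,t)$ exactly once. Therefore
  \begin{equation*}
    \frac1\tau\int_0^\tau\sum_{j=1}^n\norm{e_j}_*\,ds
    \le\frac1\tau\int_0^\tau\!\!\int_\sigma^T
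    \norm{\Phi(r-\sigma)-\Phi(r)}_2\,drd\sigma,
  \end{equation*}
  which tends to zero with $\tau$. We fix $\tau<\eps$ and $s$ such that
  $\sum_j\norm{e_j}_*<\eps$.

  Since $G$ is nondecreasing, $z_jw_j\ge0$, and $w_j=0$ wherever $z_j=0$. For $M>0$
  put
  \begin{equation*}
    a_j=\min(w_j/z_j,M)+1/M,\qquad r_j=w_j-a_jz_j,
  \end{equation*}
  where the quotient is $0$ on $\{z_j=0\}$. Considering the cases $w_j/z_j\le M$ and
  $w_j/z_j>M$ separately, we see that $r_j^2/a_j\le2(z_j^2+w_j^2)/M$. Let $R_j$ be
  associated with $k_j$ and $a_j$, and set $e_j'=z_j-R_jy_j$. By \eqref{eq:step} and
  \eqref{eq:sample}, $a_je_j'+r_j\in V$ and $e_j'=\dv(k_j\nabla(a_je_j'+r_j))$.
  Hence $e_j'\in V_0'$ and
  \begin{equation*}
    q_j(e_j')=-\int_Be_j'(a_je_j'+r_j)\,dx\le\frac14\int_B\frac{r_j^2}{a_j}\,dx .
  \end{equation*}
  We choose $M$ so large that $\sum_j\|e_j'\|_*<\eps$.

  We now have the linear recursion $z_j=R_j(z_{j-1}+h_j+e_j)+e_j'$. Let
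  $\zeta_0=z_0$ and $\zeta_j=R_j(\zeta_{j-1}+h_j)$. With $C=C_0^{1+K^p}$, Lemma
  \ref{lem:key} and superposition give
  \begin{equation*}
    \norm{z(t_n)-\zeta_n}_*\le2C\eps .
  \end{equation*}
  In case (ii), the same lemma gives
  $\norm{\zeta_n}_*\le C(\norm{z_0}_*+\sum_j\norm{h_j}_*)$. Since $t_n\to t$ as
  $\eps\to0$, we obtain \eqref{eq:Hm1}.

  In case (i), denote the right-hand side of \eqref{eq:L1} by $\Theta$. By
  \eqref{eq:kato} with $\test=1$, we have $\int_B\zeta_n^+\,dx\le\Theta$. For
  $\test\in V$ with $0\le\test\le1$ it follows that
  \begin{equation*}
    \int_Bz(t_n)\test\,dx\le\Theta+2C\eps\norm{\nabla\test}_2 .
  \end{equation*}
  Let $\eps\to0$, and then take the supremum over $\test$.
\end{proof}

\begin{remark}
  (a) The entropy solutions of \cite{CHR} are weak solutions in the sense of
  Definition \ref{def:weak}, and there $K=0$. So \eqref{eq:L1} contains the
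  stability theorem of \cite{CHR}, with $e^{Ct}$ replaced by $1$. We neither impose
  nor use entropy inequalities. Whenever an entropy solution exists, it is the
  unique weak solution.

  (b) The proof uses only that $zw\ge0$ and that $w=0$ where $z=0$. Thus $G$ may
  also depend measurably on $(t,x)$.

  (c) Let $v$ be any weak solution with the same data as $u$, but with a matrix
  $\tilde k$ that satisfies only (H.2). Taking
  $g=f+\dv((\tilde k-k)\nabla G(v))$ in \eqref{eq:Hm1}, we get
  \begin{equation*}
    \norm{u(t)-v(t)}_*\le C_0^{1+K^p}\int_0^t\|(k-\tilde k)\nabla G(v)\|_2\,dr .
  \end{equation*}
\end{remark}

\section{Existence of a solution}\label{sec:exist}

The construction is the standard one, compare \cite{AL}. We include it because
Section \ref{sec:examples} needs the compactness statement below. We use the growth
condition
\begin{equation}\label{eq:growth}
  c^{-1}\abs{\xi}-c\le\abs{G(\xi)}\le c(1+\abs{\xi}),\qquad\xi\in\R,
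\end{equation}
for some $c>0$. Let $\tau=T/n$, and let $k_j$ and $f_j$ be the averages of $k$ and $f$
over the time interval $((j-1)\tau,j\tau]$. Consider the implicit scheme
\begin{equation}\label{eq:scheme}
  u_j-\tau\dv\big(k_j\nabla G(u_j)\big)=u_{j-1}+\tau f_j,\qquad j=1,\dots,n.
\end{equation}
We write $u^n$, $k^n$, $f^n$ for the corresponding piecewise constant functions of
time, and $\hat u^n$ for the piecewise affine interpolant of the $u_j$.

\begin{theorem}[{\bf Existence}]\label{thm:exist}
  Assume \textup{(H.1)--(H.4)} and \eqref{eq:growth}. Then there is a weak solution
  with
  \begin{equation}\label{eq:apriori}
    \norm{u}_{L^\infty(0,T;L^2(B))}+\norm{G(u)}_{L^2(0,T;V)}\le C,
  \end{equation}
  where $C$ depends only on $B$, $T$, $G$, $\lambda$, and bounds for the norms in
  \textup{(H.4)}. If \textup{(H.5)} holds as well, the solution is unique and
  $\hat u^n\to u$ in $C([0,T];V')$.

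  Under \textup{(H.1)--(H.5)}, if $f=0$ and $u_0\in L^\infty(B)$, a unique weak
  solution exists without \eqref{eq:growth}, and $\inf u_0\le u\le\sup u_0$.
\end{theorem}

\begin{lemma}\label{lem:compact}
  Assume \textup{(H.1)--(H.4)} and \eqref{eq:growth}. Let $k^n$ be any matrices that
  satisfy \textup{(H.2)} and converge to $k$ in measure, and let $f^n\to f$ in
  $L^2(0,T;V')$. Suppose that $u^n$ and $\hat u^n$ are bounded in
  $L^\infty(0,T;L^2(B))$, that $G(u^n)$ is bounded in $L^2(0,T;V)$, that
  $u^n-\hat u^n\to0$ in $L^2(0,T;V')$, and that
  \begin{equation*}
    \pt\hat u^n=\dv\big(k^n\nabla G(u^n)\big)+f^n,\qquad\hat u^n(0)=u_0.
  \end{equation*}
  Then a subsequence of $\hat u^n$ converges in $C([0,T];V')$ to a weak solution of
  \eqref{eq:problem}.
\end{lemma}

\begin{proof}
  The functions $\hat u^n$ are bounded in $H^1(0,T;V')$, and $L^2(B)$ embeds
  compactly in $V'$. Along a subsequence, therefore, $\hat u^n\to u$ in
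  $C([0,T];V')$, $u^n\rightharpoonup u$ in $L^2(\Omega_T)$, and
  $G(u^n)\rightharpoonup w$ in $L^2(0,T;V)$. Then
  $k^n\nabla G(u^n)\rightharpoonup k\nabla w$, so that $\pt u=\dv(k\nabla w)+f$.

  Since $u^n\to u$ strongly in $L^2(0,T;V')$, we have
  $\int_{\Omega_T}u^nG(u^n)\to\int_{\Omega_T}uw$. By monotonicity,
  $\int_{\Omega_T}(u-\xi)(w-G(\xi))\ge0$ for all $\xi\in L^2(\Omega_T)$. Taking
  $\xi=u\pm\eps\psi$ and letting $\eps\to0$ gives $w=G(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
  We may assume $G(0)=0$. Let $\Psi(\xi)=\int_0^\xi G$. By \eqref{eq:growth}, both
  $\Psi$ and its convex conjugate $\Psi^*$ lie between $\xi^2/C-C$ and $C(1+\xi^2)$.
  The functional
  \begin{equation*}
    w\mapsto\int_B\Big(\frac\tau2k_j\nabla w\cdot\nabla w+\Psi^*(w)\Big)dx
    -\langle u_{j-1}+\tau f_j,w\rangle
  \end{equation*}
  is thus convex, continuous, and coercive on $V$. At a minimizer $w_j$, the
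  optimality condition provides $u_j\in L^2(B)$ with $u_j\in\partial\Psi^*(w_j)$
  a.e., that is, $w_j=G(u_j)$, such that \eqref{eq:scheme} holds.

  Test \eqref{eq:scheme} with $w_j$. Using the convexity of $\Psi$ and the bound
  $w_j^2\le C(1+\Psi(u_j))$, we get
  \begin{equation*}
    \int_B\big(\Psi(u_j)-\Psi(u_{j-1})\big)dx+\frac{\tau\lambda}2\norm{\nabla w_j}_2^2
    \le C\tau\Big(1+\norm{f_j}_{V'}^2+\int_B\Psi(u_j)\,dx\Big).
  \end{equation*}
  For small $\tau$, the discrete Gronwall lemma gives \eqref{eq:apriori} for $u^n$.
  Also $\abs{u^n-\hat u^n}\le\tau\abs{\pt\hat u^n}$ in the norm of $L^2(0,T;V')$, so
  Lemma \ref{lem:compact} applies. Under (H.5) the limit is unique by Theorem
  \ref{thm:main}, and the whole sequence converges.

  For the last assertion, change $G$ outside $[\inf u_0,\sup u_0]$ so that
  \eqref{eq:growth} holds. Constants are solutions, so by \eqref{eq:L1} the solution
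  of the modified problem stays in this interval.
\end{proof}

\section{Loss of uniqueness for rougher coefficients}\label{sec:examples}

We now drop (H.5). The following lemma turns a violation of $L^1$ stability into
non-uniqueness.

\begin{lemma}\label{lem:near}
  Assume \textup{(H.1)--(H.4)} and \eqref{eq:growth}. Let $u$ be a weak solution with
  data $(u_0,f)$, let $v_0\in L^2(B)$, and let $f-g\in L^2(\Omega_T)$. Then there is
  a weak solution $v$ with data $(v_0,g)$ such that
  \begin{equation*}
    \norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1+\norm{f-g}_{L^1(\Omega_T)},
    \qquad0\le t\le T.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $k^n$ be the piecewise constant averages from Section \ref{sec:exist}. Each of
  them satisfies (H.5). The functionals $r^n=\dv((k-k^n)\nabla G(u))$ tend to zero in
  $L^2(0,T;V')$, and $u$ solves the problem with matrix $k^n$ and source $f+r^n$.

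  Let $v^n$ solve the problem with matrix $k^n$ and data $(v_0,g+r^n)$. By
  \eqref{eq:L1}, the asserted inequality holds for $v^n$. By \eqref{eq:apriori} and
  Lemma \ref{lem:compact}, a subsequence converges to a weak solution $v$, weakly in
  $L^2(B)$ for each $t$. The inequality persists by lower semicontinuity.
\end{proof}

\subsection{An example with a H\"older continuous coefficient}

Let $G$ be the odd Lipschitz function with
\begin{equation}\label{eq:Gex}
  G(\xi)=\min\big((\xi-1)^+,1\big)+(\xi-4)^+,\qquad\xi\ge0.
\end{equation}
It satisfies \eqref{eq:growth}, and it is constant on $[-1,1]$ and on $\pm[2,4]$.

\begin{theorem}[{\bf Sharpness of the exponent}]\label{thm:holder}
  Let $d\ge2$ and $0<\alpha<1/2$. Assume \textup{(H.1)}, and let $G$ be given by
  \eqref{eq:Gex}. There exist a scalar $k\in C^\alpha(\overline{\Omega_T})$ with
  $\frac12\le k\le\frac32$, a function $u_0\in L^\infty(B)$, and a source
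  $f=f_0+\dv F$ with $f_0$ and $F$ continuous on $\overline{\Omega_T}$, such that
  \eqref{eq:problem} has two different bounded weak solutions.
\end{theorem}

The idea is as follows. The difference of two solutions will be positive on one
branching tree and negative on another, and the two trees accumulate on the same
Cantor set. Small traveling waves in $k$ pump mass along the branches. In this way
equal amounts of positive and negative mass are drawn out of the Cantor set.

\begin{proof}
  After a translation and a parabolic rescaling, $Q=(-1,1)^d\subset B$. Fix
  $0<\rho\le1/8$ such that
  \begin{equation}\label{eq:rho}
    d\rho^2\le\tfrac12,\qquad\rho^{1-2\alpha}\le\tfrac14\,16^{-d},
  \end{equation}
  and put $r_n=\rho^{2n}$. Constants $C$ do not depend on the indices $m$ and $n$.

  \emph{Step 1: the trees.} Define
  \begin{align*}
    P^\pm&=\{x\in Q\mid\pm x_2>\tfrac12\},\\
    U^\pm&=P^\pm\cup\{x\in Q\mid\pm x_2>-\tfrac12,\
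    \pm x_1\in(\rho/2,\rho)+4\rho\Z\}.
  \end{align*}
  The sets $U^+$ and $U^-$ are two interlocking combs. They are open, connected, and
  disjoint. Let $c_1,\dots,c_N$ be the points of
  $4\rho\Z^d\cap[-\frac14,\frac14]^d$, so that $\mu:=N\rho^d\ge16^{-d}$. Let $\Pi$
  interchange the first two coordinates, and set $S_ix=c_i+\rho\Pi x$. The cubes
  $S_iQ\subset Q$ are mutually disjoint, and
  \begin{equation}\label{eq:combs}
    S_iQ\cap P^\pm=\emptyset,\qquad S_iQ\cap U^\pm=S_iP^\pm .
  \end{equation}
  For a word $\omega=i_1\dots i_n$ of length $\abs{\omega}=n\ge0$, write
  $S_\omega=S_{i_1}\cdots S_{i_n}$. Put $\mathcal U^\pm=\bigcup_\omega S_\omega U^\pm$.

  The open sets $\mathcal U^+$ and $\mathcal U^-$ are disjoint. Indeed, if
  $S_\omega U^+$ meets $S_{\omega'}U^-$, then one word extends the other. Canceling
  the common part and using symmetry, we may assume that $\omega$ is empty. Then
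  $\omega'=i\omega''$, since $U^+\cap U^-=\emptyset$. By \eqref{eq:combs}, $P^+$ meets
  $S_{\omega''}U^-$. But $P^+$ meets neither $U^-$ nor any of the cubes $S_jQ$. We set
  $\bar z=\mathbf 1_{\mathcal U^+}-\mathbf 1_{\mathcal U^-}$.

  \emph{Step 2: a flux out of the Cantor set.} Choose
  $0\le\phi^\pm\in C_c^\infty(P^\pm)$ with integral one, and let
  \begin{equation*}
    \phi_0=\phi^+-\phi^-,\qquad
    \phi_n=\mu^{-n}\sum_{\abs{\omega}=n}\phi_0\circ S_\omega^{-1}.
  \end{equation*}
  The function $\phi_0-\phi_1\in C_c^\infty(U^+\cup U^-)$ has integral zero over each
  of the connected open sets $U^\pm$. Hence it equals $\dv J_0$ for some
  $J_0\in C_c^\infty(U^+\cup U^-;\R^d)$. Choose $\chi_0\in C_c^\infty(U^+\cup U^-)$
  with $\pm\chi_0\ge0$ on $U^\pm$ and $\abs{\chi_0}=1$ near $\supp J_0$. Set
  \begin{equation*}
    J_n=(\rho/\mu)^n\sum_{\abs{\omega}=n}\Pi^nJ_0\circ S_\omega^{-1},\qquad
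    \chi_n=\sum_{\abs{\omega}=n}\chi_0\circ S_\omega^{-1}.
  \end{equation*}
  Then $\dv J_n=\phi_n-\phi_{n+1}$. By \eqref{eq:rho}, $\rho/\mu\le\rho^{2\alpha}/4$,
  and so
  \begin{equation}\label{eq:Jbound}
    |\nabla^lJ_n|\le C4^{-n}r_n^{\alpha-l/2},\qquad
    |\nabla^l\chi_n|\le Cr_n^{-l/2},\qquad l=0,1,2.
  \end{equation}
  We have $\norm{\phi_n}_1=2$, and $\phi_n$ has mean zero on each cube $S_\omega Q$ with
  $\abs{\omega}=n$. Thus $\int_B\phi_n\test\,dx\to0$ for every Lipschitz function
  $\test$. Since $\sum_nJ_n$ converges uniformly, we conclude that
  \begin{equation}\label{eq:divJ}
    \dv\sum_{n\ge0}J_n=\phi_0\quad\text{in $V'$}.
  \end{equation}

  \emph{Step 3: the pumps.} Let $J_{n,i}$ be the components of $J_n$. With
  $\theta_{n,i}=(x_i-it)/r_n$ for $i=1,\dots,d$, define
  \begin{equation*}
    w_n=2^{-n}r_n\chi_n\sum_{i=1}^d(1+\cos\theta_{n,i}),\qquad
    \kappa_n=-2^{n+1}\chi_n\sum_{i=1}^dJ_{n,i}\sin\theta_{n,i}.
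  \end{equation*}
  By \eqref{eq:Jbound},
  \begin{equation*}
    \norm{w_n}_{C^1(\overline{\Omega_T})}\le C2^{-n},\qquad
    \abs{\kappa_n}+r_n\abs{\nabla_{t,x}\kappa_n}\le C2^{-n}r_n^\alpha .
  \end{equation*}
  Hence $w=\sum_nw_n$ is of class $C^1$, and $\kappa=\sum_n\kappa_n$ is of class
  $C^\alpha$. Moreover, $\pm w\ge0$ on $\mathcal U^\pm$, and $w=0$ elsewhere. We claim
  that for $0\le t\le T$,
  \begin{equation}\label{eq:osc}
    \Big|\int_0^t\Delta w_n\,ds\Big|\le C2^{-n},\qquad
    \Big|\int_0^t\dv(\kappa_m\nabla w_n-\delta_{mn}J_n)\,ds\Big|\le C2^{-m-n}.
  \end{equation}

  To see this, write $w_n=\bar w_n+\tilde w_n$ with $\bar w_n=2^{-n}r_nd\,\chi_n$. The
  derivatives of $\bar w_n$ up to order two are $O(2^{-n})$. The functions $\tilde w_n$
  and $\kappa_m$ are trigonometric polynomials in $t$, with frequencies $i/r_n$ and
  $i/r_m$, $1\le i\le d$. The spatial derivatives of order $l\le2$ of their
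  coefficients are $O(2^{-n}r_n^{1-l})$ and $O(2^{-m}r_m^{-l})$, respectively.
  Integrating a term in time divides it by its frequency. This takes care of
  $\Delta w_n$ and of $\dv(\kappa_m\nabla\bar w_n)$.

  The product $\kappa_m\nabla\tilde w_n$ has frequencies $i/r_m\pm j/r_n$. The
  frequency zero occurs only for $m=n$ and $i=j$. Since $\chi_n^2=1$ near
  $\supp J_n$, we have
  \begin{equation*}
    \kappa_n\nabla\tilde w_n
    =2\sum_{i,j=1}^dJ_{n,i}\sin\theta_{n,i}\sin\theta_{n,j}\,\mathbf e_j,
  \end{equation*}
  where $\mathbf e_j$ are the coordinate vectors. The constant term is exactly $J_n$.
  By \eqref{eq:rho}, all nonzero frequencies have modulus at least $1/(2r)$, where
  $r=\min(r_m,r_n)$. The divergence of each coefficient is $O(2^{-m-n}/r)$. This
  proves \eqref{eq:osc}.

  Let $k=1+\eta\kappa$ with $0<\eta\le1$. By \eqref{eq:divJ} and \eqref{eq:osc},
  \begin{equation*}
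    \zeta(t):=\int_0^t\dv(k\nabla w)\,ds=\eta t\phi_0+e(t).
  \end{equation*}
  Here $e(t)$ is bounded uniformly in $t$ and $\eta$. It is a uniformly convergent sum
  of divergences of fields in $C_c^\infty(\mathcal U^+\cup\mathcal U^-;\R^d)$. As
  $\bar z$ is locally constant on $\mathcal U^+\cup\mathcal U^-$, it follows that
  $\int_B\bar ze(t)\,dx=0$. Therefore
  \begin{equation}\label{eq:gain}
    \int_B\bar z\,\zeta(t)\,dx=2\eta t .
  \end{equation}

  \emph{Step 4: the solutions.} Fix $\eta$ so small that $\eta\abs{\kappa}\le\frac12$
  and $\eta(\abs{w}+\abs{\zeta})\le1$. Define
  \begin{equation*}
    u=\bar z+\eta w,\qquad v=\eta(w-\zeta),\qquad
    f=\eta\big(\pt w-\dv(k\nabla w)\big).
  \end{equation*}
  Then $G(u)=\eta w$ and $G(v)=0$, so $u$ and $v$ are bounded weak solutions with the
  same source $f$. We have $u-v=\bar z+\eta\zeta$. By \eqref{eq:gain},
  \begin{equation*}
    \norm{u(t)-v(t)}_1\ge\int_B\bar z\,(u(t)-v(t))\,dx
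    =\norm{u(0)-v(0)}_1+2\eta^2t .
  \end{equation*}
  Lemma \ref{lem:near}, applied to $v$, yields a weak solution $u^*$ with data
  $(u(0),f)$ such that $\norm{u^*(t)-v(t)}_1\le\norm{u(0)-v(0)}_1$. Hence $u^*\ne u$.

  It remains to show that $u^*$ is bounded. Since $G(v)=0$, the functionals $r^n$ in
  the proof of Lemma \ref{lem:near} vanish. The functions $v\pm3$ take values in
  $\pm[2,4]$, so they solve the problem with source $f$ for every matrix $k^n$. By
  \eqref{eq:L1}, the approximations of $u^*$ lie between $v-3$ and $v+3$, and so does
  $u^*$.
\end{proof}

Apart from the boundedness of $u^*$, the proof uses only \eqref{eq:growth} and the
values of $G$ on $[-2,2]$. Uniqueness therefore also fails for the two-phase Stefan
nonlinearity $G(\xi)=(\xi-1)^+-(-\xi-1)^+$.

\subsection{An example without a source}

\begin{theorem}[{\bf Non-uniqueness of entropy solutions}]\label{thm:oned}
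  There exist an interval $B=(-X,X)$, a time $T>0$, an increasing bi-Lipschitz
  function $G$, a Lipschitz function $u_0$, and a coefficient
  $\frac12\le k(t,x)\le\frac32$ that is smooth for $x\ne0$, such that
  \eqref{eq:problem} with $f=0$ has two different weak solutions.
\end{theorem}

Since $G$ is bi-Lipschitz, both solutions lie in
$L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2(B))$. Testing with $(u-c)^\pm$ shows
that they are bounded, and the chain rule shows that they satisfy the entropy
condition of \cite{CHR} with equality. So no entropy condition of that kind restores
uniqueness. Taking products with a cube gives examples in every dimension.

The construction exploits that the effective resistance of an oscillating medium
depends on its heat capacity.

\begin{lemma}\label{lem:pump}
  There are constants $b_1,b_2,C>0$ and $\varrho_1>\varrho_2>0$ with the following
  property. For every $\eps>0$ there are smooth functions $k$, $v_1$, $v_2$ on
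  $\R\times[0,1]$ such that
  \begin{equation*}
    \tfrac12\le k\le\tfrac32,\quad0\le v_i\le\varrho_i,\quad\abs{\px v_i}\le C,\quad
    \abs{b_i\pt v_i-\px(k\px v_i)}\le\eps .
  \end{equation*}
  Moreover, $k=1$ and $v_i=x$ near $x=0$, while $k=1$ and $v_i=\varrho_i+x-1$ near
  $x=1$.
\end{lemma}

\begin{proof}
  Fix a nonzero $\gamma\in C_c^\infty(0,1)$ with $0\le\gamma\le\frac12$, and let
  $\hat k(x,\theta)=1+\gamma(x)\sin\theta$. Brackets $\langle\,\cdot\,\rangle$ denote
  the mean in $\theta$. For $b>0$, the operator $P=\hat k\,\partial_\theta+b$ is
  invertible on smooth $2\pi$-periodic functions, and its inverse depends smoothly on
  $x$. Put $q=bP^{-1}\hat k$. At an extremum in $\theta$ we have $q=\hat k$, so
  $\frac12\le q\le\frac32$.

  From $q_\theta=b(1-q/\hat k)$ we get $\abs{q_\theta}\le2b$ and
  $\langle q/\hat k\rangle=1$. Hence $1/\langle q\rangle\to\langle1/\hat k\rangle$ as
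  $b\to0$. On the other hand, $b(\langle q\rangle-1)=\langle\hat k_\theta q\rangle$ is
  bounded, so $\langle q\rangle\to1$ as $b\to\infty$. It follows that
  $\varrho(b)=\int_0^1dx/\langle q\rangle$ tends to
  $\int_0^1\langle1/\hat k\rangle\,dx>1$ as $b\to0$, and to $1$ as $b\to\infty$. We
  fix $b_1$ and $b_2$ such that $\varrho_1=\varrho(b_1)>\varrho_2=\varrho(b_2)$.

  For $b=b_i$, define
  \begin{equation*}
    \bar v(x)=\int_0^x\frac{dy}{\langle q\rangle},\qquad
    \xi=\frac1b\Big(1-\frac q{\langle q\rangle}\Big),\qquad
    \psi=P^{-1}(b\,\Xi-\hat k\xi_x).
  \end{equation*}
  Here $\Xi$ is the periodic function with $\Xi_\theta=\xi_x$ and
  $\langle\Xi\rangle=0$, which exists because $\langle\xi\rangle=0$. Then
  \begin{equation*}
    \hat k(\bar v'+\xi_\theta)=1-b\xi,\qquad\hat k(\xi_x+\psi_\theta)=b(\Xi-\psi).
  \end{equation*}
  For $x\notin\supp\gamma$ we have $q=1$ and $\xi=\psi=0$.

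  For small $r>0$, let $k=\hat k$ and $v_i=\bar v+r\xi+r^2\psi$, evaluated at
  $\theta=x/r-t/r^2$. Then $k\px v_i=1-b\xi+rb(\Xi-\psi)+r^2\hat k\psi_x$, and therefore
  \begin{equation*}
    \px(k\px v_i)=-\frac br\xi_\theta-b\psi_\theta+O(r)=b\,\pt v_i+O(r).
  \end{equation*}
  Since $0<\bar v<\varrho_i$ on the compact set $\supp\gamma$, all the assertions hold
  when $r$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oned}]
  We construct two approximate solutions $w_1\ge w_2$ on $x>0$ that vanish at $x=0$,
  but such that the smaller one has the larger flux there. Put $F_1=1$, choose $F_2=F$
  with $1<F^2<\varrho_1/\varrho_2$, and set
  \begin{equation*}
    \ell=\frac1{F\varrho_2},\quad s=\ell\varrho_1,\quad\sigma=\frac sF>1,\quad
    x_0=\frac{\ell+\sigma}{\sigma-1},\quad y_0=\frac{1+s}{\sigma-1},\quad
    X=x_0+\frac1F .
  \end{equation*}
  Fix $0<\eps<(F-1)/(4X)$.

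  \emph{Step 1: one cell.} On $[x_0,x_0+\ell]$ we take the coefficient of Lemma
  \ref{lem:pump}, together with
  \begin{equation*}
    W_1=y_0+1+\ell v_1,\qquad W_2=y_0+F\ell v_2,
  \end{equation*}
  where $k$ and $v_i$ are evaluated at $(t/\ell^2,(x-x_0)/\ell)$. On this interval
  \begin{equation}\label{eq:ranges}
    y_0\le W_2\le y_0+1\le W_1\le y_0+1+s=\sigma y_0 .
  \end{equation}
  On the remaining part $[x_0+\ell,\sigma x_0]$ of the cell, which has length $\sigma$,
  we let $k=1$ and continue $W_i$ as a time independent affine function with slope
  $F_i$. There $W_2\le\sigma y_0\le W_1$. Across the cell $[x_0,\sigma x_0]$, the
  function $W_2$ goes from $y_0$ to $\sigma y_0$, and $W_1$ goes from $y_0+1$ to
  $\sigma(y_0+1)$. Near both ends, $k=1$ and $\px W_i=F_i$.

  \emph{Step 2: assembling the cells.} Let $x_n=\sigma^{-n}x_0$. On $[x_n,x_{n-1}]$,
  $n\ge1$, define
  \begin{equation*}
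    w_i(t,x)=\sigma^{-n}W_i(\sigma^{2n}t,\sigma^nx),
  \end{equation*}
  and evaluate the coefficient of the cell at the same point. In the $n$th cell we use
  Lemma \ref{lem:pump} with the tolerance $\eps\ell\sigma^{-n}/F$. The pieces fit
  together smoothly.

  Let $\beta$ be the odd bi-Lipschitz function with $\beta'=1$ on $(y_0,\infty)$ and,
  for $n\ge1$,
  \begin{equation*}
    \beta'=b_2\ \text{on }\sigma^{-n}(y_0,y_0+1),\qquad
    \beta'=b_1\ \text{on }\sigma^{-n}(y_0+1,\sigma y_0).
  \end{equation*}
  We set $G=\beta^{-1}$ and $u_i=\beta(w_i)$. By \eqref{eq:ranges},
  $\pt u_i=b_i\pt w_i$ on $(0,x_0)$. So the residuals $f_i=\pt u_i-\px(k\px w_i)$
  satisfy $\abs{f_i}\le\eps$ there.

  On $[x_0,X]$, let $k=1$ and $w_i=g_i(x)+tg_i''(x)$. Here $g_1(x_0)=y_0+1$,
  $g_2(x_0)=y_0$, and $g_i$ is smooth with $0\le g_i'\le F_i$, with $g_i'=F_i$ near
  $x_0$ and $g_i'=0$ near $X$. Then $g_2\le y_0+1\le g_1$. If $T$ is small, we have
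  $w_i\ge y_0$ and $\abs{f_i}=|tg_i^{(4)}|\le\eps$ on $[0,T]\times[x_0,X]$.

  Finally, extend $k$ as an even function of $x$, and $w_i$, $u_i$, $f_i$ as odd
  functions. Then $w_i$ is Lipschitz in $x$, uniformly in $t$. The flux $k\px w_i$
  vanishes at $\pm X$ and equals $F_i$ at $\pm x_n$. If we integrate by parts over
  $x_n<\abs{x}<X$ against $\test\in C^1(\overline B)$, the boundary terms are
  $\pm F_i(\test(x_n)-\test(-x_n))$, which tend to zero. Thus $u_i$ is a weak solution
  with source $f_i$, and $\norm{f_i}_{L^1(\Omega_T)}\le2\eps XT$.

  \emph{Step 3: conclusion.} Integrating over $(0,T)\times(x_n,X)$ and letting
  $n\to\infty$, we find
  \begin{equation*}
    \int_0^X\big(u_i(T)-u_i(0)\big)dx=-F_iT+\int_0^T\!\!\int_0^Xf_i\,dxdt .
  \end{equation*}
  Since $u_1(0)\ge u_2(0)$ on $(0,X)$ and both functions are odd, this gives
  \begin{equation*}
    \norm{u_1(T)-u_2(T)}_1\ge\norm{u_1(0)-u_2(0)}_1+2(F-1)T-4\eps XT .
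  \end{equation*}
  Apply Lemma \ref{lem:near} to $u_1$ and to $u_2$, both times with the data
  $(u_1(0),0)$. We obtain weak solutions $u$ and $u^*$ with these data such that
  \begin{equation*}
    \norm{u_1(T)-u(T)}_1\le2\eps XT,\qquad
    \norm{u_2(T)-u^*(T)}_1\le\norm{u_1(0)-u_2(0)}_1+2\eps XT .
  \end{equation*}
  By the triangle inequality, $\norm{u(T)-u^*(T)}_1\ge2(F-1)T-8\eps XT>0$.
\end{proof}

\end{document}
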